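\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{An elementary evaluation of multifractal Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Dix}{\mathcal{L}^{1,\infty}}
\newcommand{\IB}{\overline{I}^{\,a}}
\newcommand{\BB}{\overline{B}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, using neither a renewal theorem nor a Tauberian theorem, of the formula of Falconer and Samuel that expresses an auxiliary multifractal measure of a self-similar measure as a noncommutative integral. We also simplify their treatment of general measures on lacunary sets, and show that one assertion there needs a further hypothesis.
\end{abstract}

\section{Introduction}

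The main aim of this paper is to evaluate by elementary means the Dixmier traces that Falconer and Samuel \cite{FS} associated with self-similar measures. A second aim is to shorten the route from the moment sums of a general measure to these traces.

The lengths of the complementary intervals of a compact null set $F\subseteq[0,1]$ carry information about its dimensions, see \cite{BT,LP}. Connes \cite{C} built a spectral triple from these intervals, and Guido and Isola \cite{GI} showed that for self-similar $F$ its noncommutative integral is a multiple of Hausdorff measure. Falconer and Samuel weighted each interval by the mass that a measure $\mu$ gives to an enlargement of it. Their main result \cite[Theorem 4.6]{FS} states that, for self-similar $\mu$, the resulting operators are measurable and give an explicit multiple of an auxiliary self-similar measure. The proof applies renewal theorems to two equations, one for the sum of the singular values above a threshold and one for their number. Related formulae for Gibbs measures were obtained by Kesseb\"ohmer and Samuel \cite{KS}, again by renewal theory, and by Sharp \cite{S}, using a zeta function and the Hardy--Littlewood Tauberian theorem.

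Here we work with the single function $\Phi(y)=\sum_k(\sigma_k-y)_+$, where the $\sigma_k$ are the singular values. After an explicit correction, $\Phi$ is a weighted average of its own values at larger arguments, so the corrected function is bounded. This gives the trace and its constant together. No asymptotics for the number of singular values are needed, and the arithmetic of the contraction ratios plays no part.

The ingredients have precedents. The link between $\Phi$ and sums of singular values is a form of the classical interpolation formula used in \cite[Appendix A]{CM}. The function $\Phi$ is a first Riesz mean, and Endo \cite{E} has recently applied the key renewal theorem to such a mean for Kre\u{\i}n--Feller operators. Propagating a bound from scale to scale is familiar for eigenvalue counting functions, compare \cite{KL}. Our identification of the limiting measure is a version of the scaling argument of \cite{GI,FS}.

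Sections 2 and 3 set up notation and prove one lemma each. Section 4 treats general measures in Theorem \ref{general} and self-similar measures in Theorem \ref{main}. The latter is the main theorem of \cite{FS} in full, and its proof depends only on the two lemmas. Theorem \ref{general} gives the conclusions of \cite[Theorem 4.5]{FS}, except that finiteness of the trace requires an extra hypothesis. An example in Section 5 shows that finiteness can otherwise fail.

\section{Singular values and Dixmier traces}

For a compact operator $T$ on a separable Hilbert space, let $\sigma_1\geq\sigma_2\geq\cdots$ be its singular values and put $S_N(T)=\sigma_1+\cdots+\sigma_N$. The {\it Dixmier ideal} $\Dix$ consists of the compact $T$ with $S_N(T)=O(\log N)$. A {\it Dixmier trace} $\tau_\omega$ is a linear functional on $\Dix$ whose value at a positive operator $T$ is a generalised limit of $S_N(T)/\log N$, see \cite{C}. We use only that $\tau_\omega$ is linear and that this value lies between the lower and upper limits of the sequence. An operator is {\it measurable} if all Dixmier traces agree on it, and their common value is its {\it noncommutative integral}.

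We write $x_+=\max\{x,0\}$, and $\asymp$ means that two quantities have a ratio bounded above and below by positive constants. The following lemma removes the need to arrange eigenvalues in order.

\begin{lem}\label{trunc}
Let $T$ be positive and compact, and let $\Phi(y)=\sum_k(\sigma_k-y)_+$ for $y>0$. If $\Phi(y)/\log(1/y)\to L<\infty$ as $y\to0$, then $S_N(T)/\log N\to L$.
\end{lem}

\begin{proof}
Since $\sigma_k\leq(\sigma_k-y)_++y$, we have
\[
S_N(T)\leq\Phi(y)+Ny,\qquad\mbox{with equality if } y=\sigma_N>0 .
\]
Taking $y=1/N$ gives $\limsup S_N(T)/\log N\leq L$, which settles the case $L=0$. Now let $0<l<L$. As $\Phi$ is unbounded, every $\sigma_N$ is positive. Choose $C$ such that $\Phi(y)\geq l\log(1/y)-C$ for all $y>0$. With $z=N\sigma_N$,
\[
S_N(T)=\Phi(\sigma_N)+z\geq l\log N+(z-l\log z)-C .
\]
The function $z-l\log z$ is bounded below on $(0,\infty)$, so $\liminf S_N(T)/\log N\geq l$.
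\end{proof}

\section{Spectral triples and moment sums}

Let $F\subseteq[0,1]$ be a compact null set that contains $0$ and $1$ and has no isolated points. Let $\mu$ be a Borel probability measure with support $F$, and fix $q\in\mathbb{R}$ and $a>0$. The components $I$ of $[0,1]\setminus F$ are the {\it gaps} of $F$. We write $|I|$ for the length of $I$, $\partial I$ for its pair of endpoints, and $\IB$ for the closed interval with the same midpoint and length $(1+a)|I|$. Also $B(x,r)=[x-r,x+r]$.

In Connes's spectral triple the Hilbert space is $l^2(\bigcup_I\partial I)$, and $f\in C(F)$ acts by the multiplication operator $\xi(f)$. The Dirac operator $D$ exchanges the two coordinates in $\partial I$ and divides them by $|I|$. The operator $G$ of \cite{FS} multiplies these coordinates by $\mu(\IB)$. For real $s$ put
\[
T_s=G^q|D|^{-s},\qquad t_s(I)=\mu(\IB)^q|I|^s .
\]
Thus $\xi(f)T_s$ is the diagonal operator with entry $f(x)t_s(I)$ at $x\in\partial I$. We call $t_s(I)$ the {\it weight} of $I$.

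Let $\mathcal{B}_r^*$ be the set of intervals $[kr,(k+1)r]$, $k\in\mathbb{Z}$, of positive measure, and fix $b>0$. Following \cite{R,FS}, define
\be
M(r)=\sum_{B\in\mathcal{B}_r^*}\mu(\BB^{\,b})^q,\qquad
\beta(q)=\inf\big\{s: r^sM(r)\to0\mbox{ as }r\to0\big\}.\label{beta}
\ee
The {\it moment condition} with exponent $s$ is that
\be
r^sM(r)\asymp1\quad\mbox{for small } r.\label{moment}
\ee
It clearly implies $s=\beta(q)$.

We shall compute $M(r)$ from other families of intervals, using one comparison that condenses the covering arguments of \cite{R,FS}. Given $K\geq1$, say that an interval $J$ {\it fits} $x$ at scale $r$ if
\[
B(x,r/K)\subseteq J\subseteq B(x,Kr).
\]
A {\it net} assigns to each small $r>0$ a finite family $\mathcal{J}_r$ of intervals such that, for some $K$ independent of $r$:
\begin{itemize}
\item[(i)] at scale $r$, each $J\in\mathcal{J}_r$ fits some point of $F$, and each point of $F$ is fitted by some $J\in\mathcal{J}_r$;
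\item[(ii)] the midpoints of the intervals in $\mathcal{J}_r$ are at least $r/K$ apart.
\end{itemize}
The intervals $\BB^{\,b}$ in (\ref{beta}) form a net. Indeed the $B\in\mathcal{B}_r^*$ cover $F$, each meets $F$, and $\BB^{\,b}$ fits every point of $B$ once $K$ is large enough.

\begin{lem}\label{nets}
Neither $\beta(q)$ nor the validity of $(\ref{moment})$ changes if $M(r)$ is replaced by $\sum_{J\in\mathcal{J}_r}\mu(J)^q$ for any net.
\end{lem}

\begin{proof}
Take two nets $\mathcal{J},\mathcal{J}'$ with a common $K$. Put $\kappa=K^2$ if $q\geq0$ and $\kappa=K^{-2}$ if $q<0$. For $J\in\mathcal{J}_r$ choose $x\in F$ fitted by $J$, and then $J'\in\mathcal{J}'_{\kappa r}$ that fits $x$ at scale $\kappa r$. Then $J\subseteq J'$ in the first case and $J'\subseteq J$ in the second, so $\mu(J)^q\leq\mu(J')^q$ in both. The midpoints of $J$ and $J'$ are within $2K^3r$, so by (ii) each $J'$ is chosen at most $4K^4+1$ times. Hence
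\[
\sum_{J\in\mathcal{J}_r}\mu(J)^q\leq(4K^4+1)\sum_{J'\in\mathcal{J}'_{\kappa r}}\mu(J')^q .
\]
The same holds with the nets exchanged, and the lemma follows.
\end{proof}

In particular the choice of $b>0$ is immaterial. For $q\geq0$ one may also take $b=0$. To see this, compare $\BB^{\,2}$ with the heaviest of its three grid intervals: the sums for $b=0$ and $b=2$ differ by a factor of at most $3^{q+1}$.

\section{Dixmier traces for multifractals}

We begin with general measures. The set $F$ is {\it lacunary} with constant $\lambda>0$ if $B(x,r)$ contains a gap of length at least $\lambda r$ whenever $x\in F$ and $0<r\leq1$. Such a gap misses $x$, so its length is at most $r$. There are only countably many gap lengths, so $\lambda<1$.

\begin{theo}\label{general}
Let $F$ be lacunary with constant $\lambda$, and let $a\geq2/\lambda$.

$(a)$ $\inf\{s:T_s\in\Dix\}=\beta(q)$.

$(b)$ The moment condition $(\ref{moment})$ implies
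\be
\sum_{|I|\geq r}t_s(I)\asymp\log(1/r)\quad\mbox{for small } r,\label{logsum}
\ee
and $(\ref{logsum})$ implies $s=\beta(q)$.

$(c)$ If $(\ref{logsum})$ holds and $T_s\in\Dix$, then $S_N(T_s)\asymp\log N$. For each Dixmier trace, $f\mapsto\tau_\omega(\xi(f)T_s)$ is then integration against a non-zero finite measure on $F$.

$(d)$ If $(\ref{logsum})$ holds and $t_s(I)=O(|I|^\delta)$ for some $\delta>0$, then $T_s\in\Dix$. This bound on the weights follows from $(\ref{logsum})$ if $0\leq q\leq1$ and $\mu(B(x,r))=O(r^\delta)$ uniformly for $x\in F$.
\end{theo}

\begin{proof}
Suppose that $\lambda r\leq|I|\leq r$ and $I\subseteq B(x,r)$ with $x\in F$. Then $x$ is within $(1-\lambda)r$ of $I$, while $a|I|/2\geq r$, so
\[
B(x,\lambda r)\subseteq\IB\subseteq B(x,(1+a/2)r).
\]
Every $x\in F$ has such an $I$ by lacunarity, and every $I$ in this range has such an $x$, namely an endpoint. As gaps are disjoint, $\{\IB:\lambda r\leq|I|\leq r\}$ is a net. By Lemma \ref{nets} we may take $M(r)$ to be its moment sum, so that
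\[
Z_s(r):=\sum_{\lambda r\leq|I|\leq r}t_s(I)\asymp r^sM(r).
\]
This has two consequences. If $s>\beta(q)$, then $Z_s(\lambda^j)$ decays geometrically in $j$, so $\sum_It_s(I)<\infty$. If $Z_s(r)=O(\log(1/r))$, then $s\geq\beta(q)$.

(a) For $s>\beta(q)$ the operator $T_s$ is of trace class, so it lies in $\Dix$. Conversely, $Z_s(r)$ is a sum of at most $1/(\lambda r)$ eigenvalues of $T_s$. Thus $T_s\in\Dix$ gives $Z_s(r)=O(\log(1/r))$, and so $s\geq\beta(q)$.

(b) Condition (\ref{moment}) says that $Z_s(r)\asymp1$. Summing over the scales $\lambda^j$ counts each gap once or twice, and gives (\ref{logsum}). Under (\ref{logsum}) we have $\sum_It_s(I)=\infty$ and $Z_s(r)=O(\log(1/r))$, so $s=\beta(q)$.

(c) At most $N$ gaps have length $1/N$ or more, so $S_N(T_s)\geq\sum_{|I|\geq1/N}t_s(I)\asymp\log N$. The upper bound is the hypothesis $T_s\in\Dix$. Hence $f\mapsto\tau_\omega(\xi(f)T_s)$ is a positive functional that is non-zero at $f=1$, and the Riesz representation theorem applies.

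(d) The weights tend to $0$, so $T_s$ is compact. Among any $N$ eigenvalues, those from gaps with $|I|\geq N^{-1/\delta}$ have sum $O(\log N)$ by (\ref{logsum}), and the rest are each $O(1/N)$. So $T_s\in\Dix$. For the last claim, the net covers $F$ and its intervals have measure at most $Cr^\delta$, so $M(r)\geq(Cr^\delta)^{q-1}$. Hence $s=\beta(q)\geq\delta(1-q)$, and $t_s(I)=O(|I|^{\delta q+s})=O(|I|^\delta)$.
\end{proof}

We turn to self-similar measures. Let $\psi_1,\ldots,\psi_m$, $m\geq2$, be similarities of $\mathbb{R}$ with ratios $r_i\in(0,1)$ and
\[
0=\psi_1(0)<\psi_1(1)<\psi_2(0)<\cdots<\psi_m(0)<\psi_m(1)=1 .
\]
Let $F=\bigcup_i\psi_iF$ be their attractor, and put $E_j=(\psi_j(1),\psi_{j+1}(0))$ for $1\leq j<m$. Every gap of $F$ is either an $E_j$ or else is $\psi_iI$ for exactly one index $i$ and gap $I$.

Given $p_i>0$ with sum $1$, let $\beta$ be the unique real number for which
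\[
w_i:=p_i^qr_i^\beta\quad\mbox{satisfy}\quad\sum_{i=1}^mw_i=1 .
\]
Let $\mu$ and $\nu$ be the unique probability measures with
\[
\mu=\sum_ip_i\,\mu\circ\psi_i^{-1},\qquad\nu=\sum_iw_i\,\nu\circ\psi_i^{-1},
\]
see \cite{H}. Both have support $F$. For a word $u=i_1\cdots i_k$ of length $|u|=k$, write $\psi_u=\psi_{i_1}\circ\cdots\circ\psi_{i_k}$, and let $r_u,p_u,w_u$ be the corresponding products, so that $\nu(\psi_uF)=w_u$. Writing $t=t_\beta$, the constants of \cite{FS} are
\be
r_0=\sum_{j=1}^{m-1}t(E_j)+\sum_I\sum_{i=1}^m\big(t(\psi_iI)-w_it(I)\big),\qquad
c=\frac{2r_0}{\sum_iw_i\log(1/w_i)} .\label{const}
\ee
We shall see that only finitely many terms of $r_0$ are non-zero.

\begin{theo}\label{main}
Let $\mu$ be self-similar as above, and let $q\in\mathbb{R}$ and $a>0$. Then $\beta(q)=\beta$ and $0<c<\infty$. For every $f\in C(F)$ the operator $\xi(f)G^q|D|^{-\beta}$ is measurable, with
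\be
\tau_\omega\big(\xi(f)G^q|D|^{-\beta}\big)=c\int_Ff\,d\nu .\label{formula}
\ee
\end{theo}

\begin{proof}
{\it The exponent.} Let $\epsilon=\min_j|E_j|$ and $V=[-\epsilon,1+\epsilon]$. The interval $\psi_iV$ lies in $V$ and misses $\psi_jF$ for $j\neq i$, so
\be
\mu(\psi_uJ)=p_u\,\mu(J)\quad\mbox{for all words $u$ and intervals } J\subseteq V.\label{scale}
\ee
For $0<r<1$, let $W_r$ consist of the words $u$ such that $r_u\leq r$ but no proper prefix of $u$ has this property. Then $r_u\asymp r$, and the intervals $\psi_u[0,1]$, $u\in W_r$, are disjoint and cover $F$. Also $B(x,\epsilon r_u)\subseteq\psi_uV\subseteq B(x,2r_u)$ for $x\in\psi_uF$. So $\{\psi_uV:u\in W_r\}$ is a net, and
\[
r^\beta\sum_{u\in W_r}\mu(\psi_uV)^q\asymp\sum_{u\in W_r}w_u=\nu(F)=1 .
\]
By Lemma \ref{nets}, $\beta(q)=\beta$.

\medskip\noindent
{\it The weights.} If $a|I|\leq2\epsilon$ then $\IB\subseteq V$, so (\ref{scale}) gives
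\be
t(\psi_iI)=w_i\,t(I)\quad(1\leq i\leq m)\quad\mbox{for all but finitely many gaps } I.\label{weights}
\ee
Say that the gap $\psi_uE_j$ has generation $|u|$. By (\ref{weights}), from some generation onwards the largest weight is multiplied by $\max_iw_i<1$ at each step, while the total weight stays constant. The first fact shows that $T_\beta$ is compact. The sum defining $r_0$ is finite by (\ref{weights}), and when grouped by generations it telescopes to this constant total. Hence $0<c<\infty$.

For continuous $f\geq0$, the function of Lemma \ref{trunc} for the operator $\xi(f)T_\beta$ is
\[
\Phi_f(y)=\sum_I\sum_{x\in\partial I}\big(f(x)t(I)-y\big)_+ .
\]
Split the gaps into the $E_j$ and the $\psi_iI$, and use $(w_iz-y)_+=w_i(z-y/w_i)_+$. This gives
\be
\Phi_f(y)=\sum_iw_i\,\Phi_{f\circ\psi_i}(y/w_i)+R_f(y),\label{rec}
\ee
where
\begin{align*}
R_f(y)={}&\sum_j\sum_{x\in\partial E_j}\big(f(x)t(E_j)-y\big)_+\\
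&+\sum_{I,\,i}\sum_{x\in\partial I}\Big[\big(f(\psi_ix)t(\psi_iI)-y\big)_+-\big(f(\psi_ix)w_it(I)-y\big)_+\Big].
\end{align*}
By (\ref{weights}) only a fixed finite set of gaps contributes, so $R_f$ is bounded. When $f=1$ and $y$ is small, say $y\leq y_0$, the positive parts in these finitely many terms can be dropped, leaving $R_1(y)=2r_0-2(m-1)y$.

\medskip\noindent
{\it The constant.} Put $U(y)=\Phi_1(y)-2y-c\log(1/y)$. By the choice of $c$ and (\ref{rec}), for $0<y\leq y_0$,
\[
\sum_iw_iU(y/w_i)=\big(\Phi_1(y)-R_1(y)\big)-2my-c\log(1/y)+2r_0=U(y).
\]
So $U(y)$ is an average of values of $U$ at larger points. Let $w_-$ and $w_+$ be the least and greatest $w_i$. The continuous function $|U|$ has a finite bound on $[y_0,y_0/w_-]$. By the averaging identity and induction on $k$, the same bound holds on $[w_+^ky_0,y_0/w_-]$ for every $k$. Therefore
\be
\Phi_1(y)=c\log(1/y)+O(1)\quad\mbox{as } y\to0.\label{phi1}
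\ee

\noindent
{\it The measure.} For each fixed $k$, iterating (\ref{rec}) gives
\[
\Phi_f(y)=\sum_{|u|=k}w_u\,\Phi_{f\circ\psi_u}(y/w_u)+O(1).
\]
Now $\Phi_g$ increases with $g$. Also $\Phi_0=0$, and for a constant $\gamma>0$ we have $\Phi_\gamma(y)=\gamma\Phi_1(y/\gamma)=c\gamma\log(1/y)+O(1)$ by (\ref{phi1}). Hence every limit point of $\Phi_f(y)/\log(1/y)$ as $y\to0$ lies between
\[
c\sum_{|u|=k}w_u\min_{\psi_uF}f\qquad\mbox{and}\qquad c\sum_{|u|=k}w_u\max_{\psi_uF}f .
\]
Since $w_u=\nu(\psi_uF)$ and $f$ is uniformly continuous, both sums tend to $c\int f\,d\nu$ as $k\to\infty$. Lemma \ref{trunc} now gives
\[
\lim_{N\to\infty}\frac{S_N(\xi(f)T_\beta)}{\log N}=c\int_Ff\,d\nu .
\]
This proves (\ref{formula}) for $f\geq0$ and every Dixmier trace, and linearity extends it to all $f\in C(F)$.
\end{proof}

\section{Further remarks}

The argument also gives an error term. By (\ref{phi1}) we may take $l=c$ in the proof of Lemma \ref{trunc}, which yields
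\[
S_N\big(G^q|D|^{-\beta}\big)=c\log N+O(1).
\]
When $q=0$ there are no exceptions in (\ref{weights}), so $r_0=\sum_j|E_j|^\beta$. Theorem \ref{main} then reduces to the formula for Hausdorff measure on a self-similar set, see \cite{GI} and \cite[Section 3]{FS}.

In the arXiv version of \cite{FS}, Theorem 4.5 assumes the density condition that $\log\mu(B(x,r))/\log r$ lies between two positive constants for $x\in F$ and small $r$. It asserts the conclusion of Theorem \ref{general}(c) for all $q$, without assuming that $T_s\in\Dix$. The proof there uses a bound equivalent to $t_s(I)=O(|I|^\delta)$. By Theorem \ref{general}(d) this is justified for $0\leq q\leq1$. The following example shows that the assertion fails for $q=2$.

Let $F$ be the middle-third Cantor set, which is lacunary with $\lambda=1/9$, and take $a\geq18$. Let $\mu_0$ be its natural measure, so that $\mu_0(B(x,r))\asymp r^d$ for $x\in F$, where $d=\log2/\log3>1/2$. Summing over the intervals $[2\cdot3^{-j},3^{1-j}]$, which have mass $2^{-j}$, shows that $\int_{[0,r]}x^{-1/2}\,d\mu_0\asymp r^{d-1/2}$. Let $\mu$ be the probability measure proportional to $x^{-1/2}\,d\mu_0$. Treating $r\leq x/2$ and $r>x/2$ separately, we get
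\[
\mu(B(x,r))\asymp r^d(x+r)^{-1/2}\qquad(x\in F,\ 0<r\leq1),
\]
so the density condition holds. Take $q=2$ and $s=1-2d$. A gap $I$ with left endpoint $x$ has $x\geq|I|$, so $t_s(I)\asymp|I|/x$. The gaps of length $3^{-k}$ consist of $(3^{-k},2\cdot3^{-k})$ together with $2^{k-1-j}$ gaps in $[2\cdot3^{-j},3^{1-j}]$ for each $1\leq j<k$. Their total weight is therefore comparable to
\[
1+\sum_{j=1}^{k-1}(2/3)^{k-j}\asymp1 .
\]
Thus $Z_s(r)\asymp1$, and both (\ref{moment}) and (\ref{logsum}) hold. However, the weights of the gaps $(3^{-k},2\cdot3^{-k})$ are bounded away from $0$. So $T_s$ is not compact and has no Dixmier trace. This does not affect the self-similar case, where (\ref{weights}) forces the weights to decay geometrically.

\end{document}
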